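\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.3cm]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\E{\mathrm e}
\newcommand\I{\mathrm i}
\newcommand\hK{\widehat K_{\mathfrak M}}
\newcommand\Lcal{\mathcal L}
\newcommand\Ncal{\mathcal N}
\newcommand\Hcal{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\sech}{sech}

\title{Minimal hulls and compact minimal surfaces}
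\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a point belongs to the minimal hull of a compact set $K\subset\R^3$ if and only if it lies on compact immersed minimal surfaces whose entire boundaries are arbitrarily close to $K$. This strengthens the theorem of Drinovec Drnov\v sek and Forstneri\v c, in which the boundaries approach $K$ only in measure. The result is sharp in three respects. It fails in $\R^n$ for every $n\ge4$, even if stationary varifolds are allowed. The surfaces cannot in general be discs, even if $K$ is contractible. Their boundaries cannot in general be placed in $K$ itself.

\smallskip
\noindent{\bf Keywords}\ minimal hulls, minimal surfaces, minimal plurisubharmonic functions, Riemann--Hilbert problem, stationary varifolds, null hulls.
\end{abstract}

\maketitle

\section{Minimal hulls and the boundaries of minimal surfaces}

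A hull defined by a class of functions is best understood when each of its points is accounted for by a geometric object on which those functions obey the maximum principle. In this paper we determine when compact minimal surfaces account for the minimal hull.

Following Drinovec Drnov\v sek and Forstneri\v c \cite{DF}, we call an upper semicontinuous function on a domain in $\R^n$ {\em minimal plurisubharmonic} if it is subharmonic on every affine $2$-plane. For a smooth function $u$ this means that $\tr_P\Hess u\ge0$ for all $2$-planes $P$; we add the word {\em strongly} if the inequality is strict. The {\em minimal hull} of a compact set $K\subset\R^n$ is
\[
\hK=\{x\in\R^n: u(x)\le\max_K u\ \text{ for all minimal plurisubharmonic $u$ on $\R^n$}\}.
\]
By mollification it is enough to use smooth functions, so $\hK$ is the $2$-convex hull of Harvey and Lawson \cite{HL}. Minimal plurisubharmonic functions are subharmonic on minimal surfaces, and hence $\hK$ contains all compact minimal surfaces with boundary in $K$. In the opposite direction one has the following analogue of Poletsky's theorem on polynomial hulls \cite{Pol}. It was proved in \cite{DF} for $n=3$, and by Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez \cite{ADFL2} for all $n\ge3$.

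\begin{theorem}[\cite{DF,ADFL2}]\label{th:old}
Let $\Omega\subset\R^n$ be a bounded convex domain, $K\subset\Omega$ a compact set, and $p\in\Omega$. Then $p\in\hK$ if and only if there are conformal minimal discs $f_j:\overline\D\to\Omega$, $j=1,2,\dots$, with $f_j(0)=p$ and
\[
\big|\{t\in[0,2\pi]:\dist(f_j(\E^{\I t}),K)<1/j\}\big|\ge2\pi-1/j .
\]
\end{theorem}

A part of each boundary curve is left uncontrolled here. Its harmonic measure is small, but it may be long and far from $K$. Our main result removes the exceptional part in $\R^3$, with no hypothesis on $K$.

\begin{theorem}\label{th:main}
Let $K$ be a compact set in $\R^3$. A point $p$ belongs to $\hK$ if and only if for every open set $U\supset K$ there are a compact bordered Riemann surface $M$ and a conformal minimal immersion $f:M\to\R^3$ such that
\[
p\in f(M)\qquad\text{and}\qquad f(bM)\subset U .
\]
\end{theorem}

The proof does not use Theorem \ref{th:old}, and it yields the discs of that theorem for $n=3$. To obtain them, compose $f$ with a universal covering $\D\to M\setminus bM$, almost all of whose radial limits lie in $bM$, and restrict to a slightly smaller disc.

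Since Theorem \ref{th:old} holds in all dimensions, one might expect the same of Theorem \ref{th:main}. In fact dimension three is the only one in which it is true.

\begin{theorem}\label{th:higher}
For every $n\ge4$ there are a compact set $K\subset\R^n$, an open set $U\supset K$ and an open ball contained in $\hK$ such that no compact minimal surface with boundary in $U$ meets the ball. More generally, the ball misses the support of every compactly supported $2$-varifold which is stationary in $\R^n\setminus\overline U$. The set $K$ consists of two solid ellipsoids in parallel hyperplanes.
\end{theorem}

In particular, $\hK$ need not be contained in the minimal surface hull of a neighborhood of $K$, which is defined in \cite[Sec.\ 4]{HL} by means of stationary rectifiable currents.

One may also ask whether the surfaces in Theorem \ref{th:main} can be discs when $K$ is connected. The corresponding question on polynomial hulls was raised in \cite{DF0} and answered in the negative by Porten \cite{Por}. The answer for minimal hulls is the same.

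\begin{theorem}\label{th:discs}
There are a contractible compact set $K\subset\R^3$, an open set $U\supset K$ and a point $p\in\hK$ such that no conformal minimal immersion $f:M\to\R^3$ of a compact bordered Riemann surface with vanishing flux and with $f(bM)\subset U$ passes through $p$. In particular, no conformal minimal disc with boundary in $U$ does.
\end{theorem}

The same example settles a question on null hulls of tubes left open in \cite[Sec.\ 6]{DF}; see Remark \ref{rem:null}. Example \ref{ex:cantor} shows that $U$ cannot be replaced by $K$ in Theorem \ref{th:main}. The surfaces we construct are only immersed, and we do not know whether they can be chosen embedded.

The proof of Theorem \ref{th:main} has two parts. In Section \ref{sec:glue} we show that if the boundary of a minimal surface is covered by compact minimal surfaces with boundaries in $U$, then so is the whole surface. The construction develops the spinor solution of the Riemann--Hilbert problem due to Alarc\'on and Forstneri\v c \cite{AF2} (see also \cite{ADFL1}), and it uses their period dominating sprays \cite{AF1}. We must attach surfaces of arbitrary topology in place of discs, so the number of periods to be controlled is unbounded. Moreover, these surfaces do not come in continuous families; a doubling argument overcomes this. In Section \ref{sec:hull} we enclose $\hK$ in a domain whose boundary is minimal away from $K$. That step also gives the following result, which contrasts with Stolzenberg's polynomial hull without analytic structure \cite{Sto}.

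\begin{theorem}\label{th:boundary}
For every compact set $K\subset\R^3$, the set $b\hK\setminus K$ is empty or a properly embedded minimal surface in $\R^3\setminus K$.
\end{theorem}

The closest earlier result is due to Spadaro \cite{Spa}. For a compact set with $\mathscr C^{1,1}$ boundary in $\R^n$, $n\le7$, he showed that the least barrier for minimal hypersurfaces containing the set has minimal boundary away from it.

Theorems \ref{th:discs} and \ref{th:higher} are proved in Sections \ref{sec:discs} and \ref{sec:higher}. Both examples are built on the marginally stable catenoid. Its role as a threshold for the existence of connected minimal surfaces in $\R^3$ is well known; see Bernstein and Breiner \cite{BB} and Tkachev \cite{Tka}.

\section{Attaching minimal surfaces along the boundary}\label{sec:glue}

By a {\em compact bordered Riemann surface} we mean a compact connected domain with nonempty smooth boundary in an open Riemann surface. The letters $M$, $S$, $\Sigma$ always denote such surfaces. Holomorphic maps and conformal minimal immersions on them are assumed to be defined on a neighborhood. We write
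\[
\mathfrak A^*=\{z\in\C^3\setminus\{0\}:z_1^2+z_2^2+z_3^2=0\}.
\]

\begin{definition}
For an open set $U\subset\R^3$, let $U^\sharp$ be the union of the images of all conformal minimal immersions $f:M\to\R^3$ with $f(bM)\subset U$.
\end{definition}

Small flat discs show that $U\subset U^\sharp$, and translations show that $U^\sharp$ is open. The goal of this section is the following result.

\begin{theorem}\label{th:glue}
Let $f:S\to\R^3$ be a conformal minimal immersion with $f(bS)\subset U^\sharp$, and let $x_0\in S$. Then $f$ is a uniform limit on $S$ of conformal minimal immersions $F:M\to\R^3$, with varying $M\supset S$, such that $F(x_0)=f(x_0)$ and $F(bM)\subset U$. In particular, $f(S)\subset U^\sharp$.
\end{theorem}

We shall use the Mergelyan theorem for minimal surfaces, which in $\R^3$ goes back to Alarc\'on and L\'opez \cite{AL}.

\begin{theorem}[{\cite[Theorem 5.3]{AFL}}]\label{th:merg}
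Let $A=A_0\cup A_1$ be a compact Runge set in an open Riemann surface $R$. Assume that $A_0$ is a finite disjoint union of smoothly bounded compact domains, and $A_1$ is a finite disjoint union of smooth arcs meeting $A_0$ only at their endpoints, transversely to $bA_0$. Let $f:A\to\R^3$ be a smooth map which is a conformal minimal immersion near $A_0$. Suppose that $2\partial f$ extends along $A_1$ to a smooth $\mathfrak A^*$-valued $(1,0)$-form whose real part equals $df$ on vectors tangent to $A_1$. Then $f$ is a uniform limit on $A$ of nonflat conformal minimal immersions $R\to\R^3$.
\end{theorem}

Our first lemma breaks up the boundary into small curves.

\begin{lemma}\label{lem:double}
Let $f:S\to\R^3$ be a conformal minimal immersion and $\epsilon>0$. There are a surface $S'$ containing $S$ in its interior and a conformal minimal immersion $f':S'\to\R^3$ such that $|f'-f|<\epsilon$ on $S$, and the image of each component of $bS'$ has diameter less than $\epsilon$ and lies in the $\epsilon$-neighborhood of $f(bS)$.
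\end{lemma}

\begin{proof}
Enlarge $S$ by a collar and form the Schottky double of the result. It contains $S$ and a disjoint mirror image $S^*$, separated by annuli. Define $f$ on $S^*$ by reflection; it is a conformal minimal immersion there as well.

Choose finitely many points of $bS$, at least two on each component, which divide $bS$ into arcs whose images have diameter less than $\epsilon/4$. Join these points to their mirror images by disjoint smooth arcs crossing the annuli. Let $A$ be the union of $S$, $S^*$ and the crossing arcs. The complement of $A$ consists of open discs. After removing a point from each disc we obtain an open Riemann surface $R$ in which $A$ is Runge.

Extend $f$ smoothly over each crossing arc as an immersed loop $\gamma$ of diameter less than $\epsilon/4$. Extend $2\partial f$ by giving it the value $\dot\gamma+\I\nu$ on the tangent vector of the arc, where $\nu\perp\dot\gamma$ and $|\nu|=|\dot\gamma|$. Such a field $\nu$ can be prescribed near both ends. Apply Theorem \ref{th:merg}, and let $S'$ be a thin neighborhood of $A$ with one boundary curve in each complementary disc.
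\end{proof}

A {\em spine} of $\Sigma$ is a union $\Gamma=\Gamma_1\cup\dots\cup\Gamma_m$ of piecewise smooth Jordan curves, meeting only at a common base point, which has $\Sigma$ as a regular neighborhood. (For a disc it is a point.) The curves $\Gamma_j$ form a basis of $H_1(\Sigma;\mathbb Z)$. By the Mergelyan--Bishop theorem, every continuous function on $\Gamma$ is a uniform limit of holomorphic functions on $\Sigma$, which may be required to vanish at a given point outside $\Gamma$. We also recall that $\Sigma$ carries zero-free holomorphic functions with any prescribed winding numbers on the curves $\Gamma_j$. The next lemma is a variant of the Gunning--Narasimhan theorem \cite{GN}.

\begin{lemma}\label{lem:B}
Let $\Gamma$ be a spine of $\Sigma$, let $w_0\in\Sigma\setminus(b\Sigma\cup\Gamma)$, let $\omega$ be a zero-free holomorphic $1$-form on $\Sigma$, and let $\eta>0$. There are holomorphic functions $B,b$ on $\Sigma$ such that $w_0$ is the only zero of $B$, $\omega=b^2dB$, and $B|_\Gamma=\E^{\ell}$ for a continuous function $\ell$ with $|\ell|\le\eta$.
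\end{lemma}

\begin{proof}
Choose a holomorphic function $B_0$ with a simple zero at $w_0$, no other zeros, and winding number zero on each $\Gamma_j$. Normalize it so that $\beta=\omega/B_0$ has residue $1$. Every path in $\C\setminus\{0\}$ is homotopic with fixed ends to a path with mean value zero. Hence there is a continuous function $h_0$ on $\Gamma$ with $\int_{\Gamma_j}\E^{h_0}\beta=0$ for all $j$. After subtracting a constant from $h_0$ we also have $\int_\Gamma|\E^{h_0}\beta|<\eta$.

Choose continuous functions $h_1,\dots,h_m$ on $\Gamma$ with $\int_{\Gamma_j}h_i\E^{h_0}\beta=\delta_{ij}$. Approximate $h_0,\dots,h_m$ closely by holomorphic functions $\tilde h_i$ vanishing at $w_0$. The inverse function theorem gives small numbers $c_i$ such that, for $h=\tilde h_0+\sum_{i\ge1}c_i\tilde h_i$, the form $\E^h\beta$ has zero periods on all $\Gamma_j$ and $\int_\Gamma|\E^h\beta|<\eta$. Its residue is still $1$. Set $B=\exp\int\E^h\beta$, integrating from the base point of $\Gamma$. Then $dB=(B/B_0)\E^h\omega$. The zero-free function $B/B_0$ has winding number zero on each $\Gamma_j$, so it has a square root. This gives $b$.
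\end{proof}

We come to the main construction.

\begin{lemma}\label{lem:attach}
Let $f:S\to\R^3$ and $g:\Sigma\to\R^3$ be conformal minimal immersions, $C$ a component of $bS$, and $w_0\in\Sigma\setminus b\Sigma$. Let $S_0\subset S$ be the compact surface obtained by removing a collar of $C$. For every $\epsilon>0$ there are a surface $M\supset S_0$ with $bS\setminus C\subset bM$ and a conformal minimal immersion $F:M\to\R^3$ such that
\begin{itemize}
\item[(i)] $|F-f|<\epsilon$ on $S_0$, and
\item[(ii)] $F$ maps the remaining components of $bM$ into the $\epsilon$-neighborhood of the set $f(C)+g(b\Sigma)-g(w_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{th:merg} we may assume that $f$ and $g$ are nonflat. Moving $C$ slightly, we may assume that it is real analytic. The Gauss image of $C$ has measure zero in the sphere. Hence, after a small rotation of $g$ about $g(w_0)$, no tangent plane of $f$ along $C$ is parallel to the tangent plane of $g$ at $w_0$.

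\smallskip
{\em Step 1: Spinors and sprays.} The map
\[
Q(z_1,z_2)=\big(z_1^2-z_2^2,\ \I(z_1^2+z_2^2),\ 2z_1z_2\big)
\]
is a double covering $\C^2\setminus\{0\}\to\mathfrak A^*$. We write $Q(\cdot,\cdot)$ for the associated symmetric bilinear map. Choose zero-free holomorphic $1$-forms $\theta$ on $S$ and $\omega$ on $\Sigma$. After multiplying them by zero-free functions with suitable winding numbers, we have
\[
2\partial f=Q(u)\theta,\qquad 2\partial g=Q(v)\omega
\]
for holomorphic maps $u,v$ into $\C^2\setminus\{0\}$. For $x\in C$ the vectors $u(x)$ and $v(w_0)$ are linearly independent.

Let $\Gamma=\bigcup_{j=1}^m\Gamma_j$ be a spine of $\Sigma$ avoiding $w_0$. The linear map
\[
\mathscr C(\Gamma,\C^2)\ni h\longmapsto\Big(2\int_{\Gamma_j}Q(v,h)\,\omega\Big)_{j=1}^m\in(\C^3)^m
\]
is surjective. Indeed, if $(c_j)$ annihilates its range, then $c_j$ annihilates the tangent plane of $\mathfrak A^*$ at $Q(v(w))$ for every $w\in\Gamma_j$, so $c_j\in\C\,Q(v(w))$. If $c_j\ne0$, the Gauss map of $g$ is constant on $\Gamma_j$ and $g$ is flat, a contradiction. By approximation we therefore find holomorphic maps $v^1,\dots,v^{3m}:\Sigma\to\C^2$ such that $v_\tau=v+\sum_i\tau_iv^i$ satisfies
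\begin{equation}\label{eq:spray}
\Big(\int_{\Gamma_j}\big(Q(v_\tau)-Q(v)\big)\omega\Big)_j=\tau+O(|\tau|^2),\qquad\tau\in\C^{3m}.
\end{equation}
We use the maximum norm for all parameters. In the same way we obtain a family $u_t$, $t\in\C^{3m'}$, for a spine $\bigcup_{j=1}^{m'}\Gamma_j'\subset S_0$ of $S$.

Choose $c_0\ge1$ so that
\begin{equation}\label{eq:lip}
\int_\Gamma\big|Q(v_{\tau(w)}(w))-Q(v_{\tau'}(w))\big|\,|\omega|\le c_0\sup_{w\in\Gamma}|\tau(w)-\tau'|
\end{equation}
whenever $\tau(w)$ is continuous and $|\tau(w)|,|\tau'|\le1$. Put $\eta=1/(18c_0)$, and fix $B,b,\ell$ as in Lemma \ref{lem:B}.

\smallskip
{\em Step 2: The surface $M$.} Choose a holomorphic coordinate $\zeta$ on an annular neighborhood $W=\{1-3r<|\zeta|<1+3r\}$ of $C$, disjoint from $S_0$, in which $S$ is given by $|\zeta|\le1$. We take $r$ so small that $f,u_t,\theta$ are defined near $\overline W$, and $u(x),v(w_0)$ are linearly independent for all $x\in\overline W$. Put $S(\varrho)=(S\setminus W)\cup\{x\in W:|\zeta(x)|\le\varrho\}$. Write $d\zeta/\zeta=\kappa\theta$ on $W$.

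From now on $N$ is a large integer whose parity is such that $\zeta^N\kappa$ has a square root on $W$. Implied constants are independent of $N$. The surface
\[
\Sigma_N=\{(\zeta,w)\in\C\times\Sigma:\zeta^N=B(w)\}
\]
is a connected $N$-sheeted covering of $\Sigma$, branched only over $w_0$. For large $N$ we have $|\zeta|<1+r$ on $\Sigma_N$, and the part of $\Sigma_N$ where $|\zeta|<1-r/2$ is a disc with coordinate $\zeta$. Remove $\{|\zeta|<1-r\}$ from $\Sigma_N$ and glue the rest to $S(1-r)$ by means of $\zeta$. Call the result $M$.

There is a natural holomorphic map $\pi:M\to S(1+r)$. The functions $\zeta$ and $w$ are defined on the part $M^+$ of $M$ which corresponds to $\Sigma_N\cap\{|\zeta|\ge1-2r\}$. We suppress pullbacks by $\pi$ and $w$ from the notation. On $M^+$ put $\lambda=b(w)\sqrt{N\zeta^N\kappa(\zeta)}$. Since $dB=N\zeta^N\kappa\theta$, we have $\lambda^2\theta=\omega$, and
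\begin{equation}\label{eq:sizes}
|\lambda|\asymp\sqrt{N|B|},\qquad|\theta|\asymp\frac{|dB|}{N|B|},\qquad|\lambda\theta|\asymp\frac{|dB|}{\sqrt{N|B|}} .
\end{equation}

Let $\zeta_k=\E^{2\pi\I k/N}$ for $k=1,\dots,N$. The spine $\Gamma$ has $N$ disjoint lifts $\Gamma^k=\bigcup_j\Gamma^k_j$ to $\Sigma_N$, given by $\zeta=\zeta_k\E^{\ell(w)/N}$. Join $w_0$ to $\Gamma$ by an arc. Then $\Sigma_N$ is a regular neighborhood of the preimage of the resulting graph, and this preimage consists of the $\Gamma^k$ joined by a tree. By the Mayer--Vietoris sequence, the curves $\Gamma_j'$ and $\Gamma^k_j$ generate $H_1(M;\mathbb Z)$.

\smallskip
{\em Step 3: A family of spinors on $M$.} Let $\rho=N^{-1/4}$. Consider parameters
\[
z=(t,\tau^1,\dots,\tau^N)\in\C^{3m'}\times(\C^{3m})^N,\qquad|z|\le\rho .
\]
We interpolate the $\tau^k$ with the Fej\'er kernel:
\[
T(\zeta)=\sum_{k=1}^N\tau^k\Big(\frac1N\sum_{j=0}^{N-1}(\zeta/\zeta_k)^j\Big)^2 .
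\]
Then $T(\zeta_k)=\tau^k$, and Parseval's identity gives
\[
|T(\zeta)|\le\frac\rho N\sum_{j=0}^{N-1}|\zeta|^{2j}\le\rho\max\{1,|\zeta|^{2N}\}.
\]
Thus $T=O(\rho)$ on $\Sigma_N$. Moreover, the map $l\mapsto T(\zeta_k\E^{l/N})-\tau^k$ vanishes at $0$ and is bounded by $(\E^2+1)\rho<9\rho$ for $|l|\le1$. By the Schwarz lemma,
\begin{equation}\label{eq:schwarz}
|T-\tau^k|\le9\eta\rho\quad\text{on }\Gamma^k .
\end{equation}

Put $\tilde v=v_{T(\zeta)}(w)$ on $M^+$. Fix a smooth function $\chi$ of $|\zeta|$ which vanishes near $\{|\zeta|\le1-2r\}$ and equals $1$ near $\{|\zeta|\ge1-r\}$. The form $\lambda\tilde v\,\bar\partial\chi$ may be regarded as a form on $S$ supported in a fixed annulus. By \eqref{eq:sizes} it is exponentially small in $N$. A fixed Cauchy kernel on a neighborhood of $S(1+r)$ gives a solution of $\bar\partial\xi=\lambda\tilde v\,\bar\partial\chi$ which is exponentially small and depends continuously on $z$. With $\tilde u=u_t-\xi$, the map
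\[
\psi=\tilde u+\chi\lambda\tilde v:M\to\C^2
\]
is holomorphic; the second term is taken to be zero outside $M^+$. Uniformly in $z$ we have $\tilde u=u+O(\rho)$ and $\tilde v=v+O(\rho)$.

For large $N$ the map $\psi$ has no zeros. Outside $M^+$ it is close to $u$. At points of $M^+$ where $w$ lies in a small fixed neighborhood of $w_0$, the vectors $\tilde u$ and $\tilde v$ are linearly independent. At the remaining points $|B|$ is bounded below, so $\chi=1$ and $|\lambda\tilde v|\asymp\sqrt N$, whereas $\tilde u$ is bounded. Therefore
\begin{equation}\label{eq:Phi}
\Phi=Q(\psi)\theta=Q(\tilde u)\theta+2\chi\,Q(\tilde u,\tilde v)\lambda\theta+\chi^2Q(\tilde v)\omega
\end{equation}
is a holomorphic $1$-form on $M$ with values in $\mathfrak A^*$. (The form $\theta$ has no zeros on $M$, because $dB\ne0$ makes $\pi$ locally biholomorphic.)

\smallskip
{\em Step 4: The periods.} Define a continuous map $\Pi=(\Pi^0,\Pi^1,\dots,\Pi^N)$ of $z$ by
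\[
\Pi^0=\Big(\int_{\Gamma_j'}(\Phi-2\partial f)\Big)_j,\qquad
\Pi^k=\Big(\int_{\Gamma_j^k}\Phi-\int_{\Gamma_j}2\partial g\Big)_j .
\]
The choice of $u_t$ gives $\Pi^0=t+O(\rho^2)$. On $\Gamma^k$ we have $\chi=1$, and by \eqref{eq:sizes} the first two terms of \eqref{eq:Phi} contribute $O(N^{-1/2})=O(\rho^2)$ to $\Pi^k$. For the third term we use \eqref{eq:spray}, \eqref{eq:lip} and \eqref{eq:schwarz}. Uniformly in $k$ we obtain
\[
|\Pi^k-\tau^k|\le9c_0\eta\rho+O(\rho^2)=\rho/2+O(\rho^2).
\]
For large $N$, the map $z\mapsto z-\Pi(z)$ therefore sends the polydisc $\{|z|\le\rho\}$ to itself. By Brouwer's theorem it has a fixed point, that is, a zero of $\Pi$. For this $z$ all periods of $\Phi$ are purely imaginary. Hence, with $x_0\in S_0$ fixed,
\[
F=f(x_0)+\operatorname{Re}\int_{x_0}\Phi
\]
is a conformal minimal immersion of $M$.

\smallskip
{\em Step 5: The estimates.} On $S(1-r)$ we have $\psi\to u$ uniformly as $N\to\infty$, and hence $F\to f$. This proves (i).

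Let $x=(\zeta,w)\in b\Sigma_N$. Join $w_0$ to $w$ by a path of bounded length which is radial in a fixed coordinate disc $\{|B|\le c\}$ and then stays outside this disc. Lift the path to $\Sigma_N$ so that it ends at $x$, and discard the part where $|\zeta|<1-r$. The remaining path starts at a point $x'$ with $w(x')=w_0+o(1)$, and its projection by $\pi$ has bounded length. We integrate the real part of \eqref{eq:Phi} along it. The first term gives $f(\pi(x))-f(\pi(x'))+O(\rho)$. The third gives $g(w)-g(w_0)+o(1)$. The second gives $O(N^{-1/2})$ by \eqref{eq:sizes}, because $\int|B|^{-1/2}|dB|$ is bounded. Thus
\[
F(x)=f(\pi(x))+g(w)-g(w_0)+o(1)
\]
uniformly on $b\Sigma_N$. Since $|\zeta|=|B(w)|^{1/N}\to1$ uniformly there, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:glue}]
By compactness, $f(bS)\subset V^\sharp$ for some open set $V\Subset U$. Let $\epsilon>0$ be so small that $U$ contains the $4\epsilon$-neighborhood of $V$ and $V^\sharp$ contains the $\epsilon$-neighborhood of $f(bS)$. Take $f':S'\to\R^3$ from Lemma \ref{lem:double}, and let $C_1,\dots,C_l$ be the components of $bS'$.

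For each $i$ there are a conformal minimal immersion $g_i:\Sigma_i\to\R^3$ and a point $w_i\in\Sigma_i$ such that $g_i(b\Sigma_i)\subset V$ and $g_i(w_i)\in f'(C_i)$. Enlarging $\Sigma_i$ slightly, we may assume that $w_i\notin b\Sigma_i$. The set $f'(C_i)+g_i(b\Sigma_i)-g_i(w_i)$ lies in the $\epsilon$-neighborhood of $V$.

Apply Lemma \ref{lem:attach} to $C_1,\dots,C_l$ in turn, with error $\epsilon/l$ at each step and with disjoint collars that miss $S$. We obtain $F:M\to\R^3$ with $|F-f|<2\epsilon$ on $S$ and with $F(bM)$ in the $2\epsilon$-neighborhood of $V$. The translate $F+f(x_0)-F(x_0)$ has the required properties.
\end{proof}

\section{The minimal hull in $\R^3$}\label{sec:hull}

In this section we prove Theorems \ref{th:main} and \ref{th:boundary}. Throughout, $K$ is a nonempty compact set in $\R^3$ and $K_\delta=\{x:\dist(x,K)\le\delta\}$. We begin with a form of Rossi's local maximum principle; see Sibony \cite{Sib} for results of this type for general hulls.

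\begin{lemma}\label{lem:locmax}
Let $q\in\hK\setminus K$. Let $\phi$ be a smooth function near $q$ with $\phi(q)=0$ and $d\phi(q)\ne0$, such that $\phi\le0$ on $\hK$ near $q$. Then $\tr_P\Hess\phi(q)\le0$ for $P=\ker d\phi(q)$.
\end{lemma}

\begin{proof}
Suppose not. For large $c$ the function $\phi+c\phi^2$ is then strongly minimal plurisubharmonic near $q$, and it is nonpositive on $\hK$ near $q$. Subtract a small multiple of $|x-q|^2$ and add a still smaller positive constant. We obtain a minimal plurisubharmonic function $\psi$ near a closed ball $G$ centered at $q$ and disjoint from $K$, with $\psi(q)>0$ and $\psi<0$ on $\hK\cap bG$.

The compact set $bG\cap\{\psi\ge0\}$ misses $\hK$. Taking the maximum of $0$ and finitely many smooth functions, we find a continuous minimal plurisubharmonic function $u\ge0$ on $\R^3$ which vanishes on $K$ and exceeds $\psi$ on $bG$. The function equal to $\max\{u,\psi\}$ on $G$ and to $u$ elsewhere is minimal plurisubharmonic, vanishes on $K$, and is positive at $q$. This contradicts $q\in\hK$.
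\end{proof}

\begin{proposition}\label{prop:E}
For every $\delta>0$ there is a compact, possibly disconnected, domain $E\subset\R^3$ with $\mathscr C^1$ boundary such that $\hK\subset E\setminus bE$ and $bE\setminus K_\delta$ is a smooth minimal surface or is empty. Moreover, $\Per(E)\le\Per(F)$ for every bounded measurable set $F\supset E$.
\end{proposition}

\begin{proof}
Let $O=\{x:\dist(x,\hK)<\delta\}$, and let $E$ minimize the perimeter among bounded sets containing $O$. A minimizer exists, because intersecting with a large ball does not increase perimeter. The last assertion is clear.

For the regularity of $E$ we use a standard argument for obstacles with an interior ball condition (cf.\ \cite{BM}). If $G$ is a ball of radius $\delta$, the divergence theorem gives $\Per(F\cap G)\ge3\delta^{-1}|F\cap G|$, while $\Per(G)=3\delta^{-1}|G|$. Hence
\[
\Per(F\cup G)\le\Per(F)+\Per(G)-\Per(F\cap G)\le\Per(F)+3\delta^{-1}|G\setminus F| .
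\]
The set $O$ is a countable union of such balls. Iteration and lower semicontinuity give, for every bounded set $F$ of finite perimeter,
\begin{equation}\label{eq:Lambda}
\Per(E)\le\Per(F\cup O)\le\Per(F)+3\delta^{-1}|E\setminus F| .
\end{equation}
So $E$ is a $\Lambda$-minimizer of perimeter. In dimensions below eight, such a set has a representative with $\mathscr C^1$ boundary \cite[Theorems 21.8 and 28.1]{Mag}. We take the closed representative, which contains $\overline O$.

Locally, in suitable orthonormal coordinates, $E=\{x_3\le h(x_1,x_2)\}$. By outward minimality and \eqref{eq:Lambda}, the distribution
\[
H=-\Div\big(\nabla h/\sqrt{1+|\nabla h|^2}\big)
\]
satisfies $0\le H\le3/\delta$. It vanishes where the graph misses $\overline O$. The method of difference quotients gives $h\in W^{2,2}_{\rm loc}$. A $W^{2,2}$ function of two variables has a second order Taylor expansion at almost every point, with coefficients given by its weak derivatives \cite{CZ}.

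Suppose that $H>0$ at such a point, corresponding to $x\in(bE\cap\overline O)\setminus K_\delta$. Add a small positive definite quadratic form to the Taylor polynomial of $h$ and call the result $\tilde h$. Then $\phi=x_3-\tilde h$ is nonpositive on $E$ near $x$, vanishes at $x$, and its Hessian has positive trace on $\ker d\phi(x)$. Pick $q\in\hK$ with $|x-q|\le\delta$. Then $q\notin K$ and $\hK+(x-q)\subset\overline O\subset E$, so the function $\phi(\cdot+x-q)$ contradicts Lemma \ref{lem:locmax}.

Thus $H=0$ almost everywhere on $bE\setminus K_\delta$. Since $\mathscr C^1$ weak solutions of the minimal surface equation are smooth, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that the surfaces exist, and let $u$ be minimal plurisubharmonic on $\R^3$. The maximum principle gives $u(p)\le\sup_Uu$ for every open $U\supset K$. Hence $u(p)\le\max_Ku$, and $p\in\hK$.

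Conversely, let $p\in\hK$ and let $U\supset K$ be open. Choose $\delta$ with $K_\delta\subset U$, and take $E$ from Proposition \ref{prop:E}. The compact set $bE\setminus U$ lies in the interior of a smoothly bounded compact part of the oriented minimal surface $bE\setminus K_\delta$. The boundary of this part lies in $U$. Each of its components has nonempty boundary, as $\R^3$ contains no closed minimal surface. Therefore $bE\subset U^\sharp$.

Let $P$ be an affine plane through $p$. Since $U^\sharp$ is open, a sufficiently small smoothly bounded compact neighborhood of $P\cap E$ in $P$ has its boundary in $U^\sharp$. Let $S$ be the component of this neighborhood containing $p$. Theorem \ref{th:glue}, applied to the inclusion $S\hookrightarrow\R^3$, gives $p\in U^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:boundary}]
Let $E_j$ be given by Proposition \ref{prop:E} with $\delta=1/j$. A smooth strongly minimal plurisubharmonic function has no local maximum in the interior of $E_j$ or on the minimal surface $bE_j\setminus K_{1/j}$. Its maximum over $E_j$ is therefore attained in $K_{1/j}$. Applying this to $u+\epsilon|x|^2$, with $u$ smooth and minimal plurisubharmonic, we see that the sets $E_j$ converge to $\hK$ in the Hausdorff metric. Since $\hK$ lies in the interior of $E_j$, it follows that $bE_j\to b\hK$.

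Outward minimality implies that $bE_j$ has area at most $4\pi r^2$ in every ball of radius $r$. It also implies that $bE_j\setminus K_{1/j}$ is stable, since it is enough to test the second variation on nonnegative functions. By Schoen's estimate \cite{Sch}, two-sided stable minimal surfaces in $\R^3$ have uniformly bounded curvature away from their boundaries. Hence a subsequence converges smoothly in $\R^3\setminus K$, with locally finite multiplicity, to a properly embedded minimal surface. Its support is $b\hK\setminus K$.
\end{proof}

\begin{example}\label{ex:cantor}
There is a totally disconnected compact set $K\subset\R^3$ with $\hK\ne K$. Start with a flat disc centered at $0$ and a compact neighborhood $L_0$ of its boundary with $0\notin L_0$. Suppose that a compact immersed minimal surface through $0$ has its boundary in the interior of $L_{j-1}$. By Lemma \ref{lem:double} we can make its boundary curves have diameters less than $1/j$. We can also make them pairwise disjoint. Indeed, by \cite[Theorem 1.1]{ADFL1} the immersion is a uniform limit of continuous maps which are conformal minimal immersions in the interior and injective on the boundary, and we then shrink the surface slightly. After a small translation the surface passes through $0$ again. Let $L_j\subset L_{j-1}$ be a compact neighborhood of its boundary whose components have diameters less than $1/j$.

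The set $K=\bigcap_jL_j$ is totally disconnected, and $0\in\hK\setminus K$. A conformal minimal immersion cannot be constant on a boundary curve, so none has its boundary in $K$.
\end{example}

\section{Discs with boundaries near a connected set}\label{sec:discs}

In this section and the next we write points of $\R^n$ as $(y,s)\in\R^{n-1}\times\R$. Let $s_0$ be the positive root of $s\tanh s=1$; then $\cosh s_0<2$. The marginally stable catenoid in $\R^3$ is $\{|y|=\cosh s,\ |s|\le s_0\}$. Put
\[
I=[-s_0,s_0],\qquad J(s)=1-s\tanh s,\qquad\Lcal h=h''+2h\sech^2s .
\]
The function $J$ is positive in the interior of $I$, and $\Lcal J=0$, $J(\pm s_0)=0$, $J'(\pm s_0)=\mp s_0$. Integration by parts gives
\begin{equation}\label{eq:green}
\int_IJ\,\Lcal h\,ds=s_0\big(h(s_0)+h(-s_0)\big),\qquad h\in\mathscr C^2(I).
\end{equation}

The proof of Theorem \ref{th:discs} rests on a barrier for the operator
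\[
\Ncal[\sigma]=\sigma_{ss}+\sigma_{tt}+2\sigma_t^2-\E^{-2\sigma}.
\]

\begin{lemma}\label{lem:front}
There are a number $R>\cosh s_0$ and a smooth function $\sigma(s,t)$ on $I\times\R$, independent of $t$ near each of $t=\pm\infty$, such that
\begin{itemize}
\item[(i)] $\Ncal[\sigma]<0$ everywhere;
\item[(ii)] $\sigma\ge\log R$ when $s=\pm s_0$, and also for all $s$ when $t\ll0$;
\item[(iii)] $\sigma(0,t)<0$ when $t\gg0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda>0$ be a smooth function on $\R$ which equals $2$ near $-\infty$, equals $1/2$ near $+\infty$, takes the value $1$ exactly at $0$, and has $\lambda'(0)=-1$. We are free to prescribe $\lambda''(0)$. The function
\[
G(s,T)=\log\big(\lambda(T)\cosh(s/\lambda(T))\big)
\]
satisfies $G_{ss}=\E^{-2G}$. The derivative of $\log(\lambda\cosh(s/\lambda))$ with respect to $\lambda$ is $J(s/\lambda)/\lambda$. Hence $G(\pm s_0,T)\ge\log\cosh s_0$, with equality only for $T=0$. Let $k(s,T)$ solve
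\[
k_{ss}+2\E^{-2G}k=-G_{TT}-2G_T^2-1,\qquad k(0,T)=k_s(0,T)=0 .
\]
It is even in $s$. At $T=0$ the equation says that $\Lcal k+\lambda''(0)J$ equals a function independent of $\lambda''(0)$. By \eqref{eq:green} we can choose $\lambda''(0)$ so negative that $k(\pm s_0,0)>0$.

Put $\sigma(s,t)=G(s,\epsilon t)+\epsilon^2k(s,\epsilon t)$. Then $\Ncal[\sigma]=-\epsilon^2+O(\epsilon^4)$ uniformly. For small $\epsilon$ we have $\sigma(\pm s_0,t)>\log\cosh s_0$ for all $t$: this follows from $k>0$ when $\epsilon t$ is near $0$, and from $G>\log\cosh s_0$ otherwise. The remaining assertions follow from the values of $\lambda$ near $\pm\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:discs}]
Identify $\R^3$ with $\C\times\R$, and let
\[
K=\{|y|\le\cosh s_0,\ s=\pm s_0\}\cup\{y=0,\ s\in I\},\qquad p=(1,0).
\]
The set $K$ is contractible. The point $p$ lies on the marginally stable catenoid, whose boundary is in $K$, so $p\in\hK$. With $\sigma$ and $R$ as in Lemma \ref{lem:front}, the closed set
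\[
A=\{(y,s):s\in I,\ |y|\ge\min_t\E^{\sigma(s,t)}\}
\]
misses $K$. Put $U=\{|y|<R\}\setminus A$.

Suppose that $f=(y,s):M\to\C\times\R$ is a conformal minimal immersion with vanishing flux, $f(bM)\subset U$ and $p\in f(M)$. Then $s$ has a harmonic conjugate $t$ on $M$, and $|y|<R$ on $M$ by the maximum principle.

Near a point where $y\ne0$ and $ds\ne0$, use $s+\I t$ as a coordinate and write $y=\E^{\ell+\I\varphi}$. Harmonicity of $y$ gives $\triangle\ell=|\nabla\varphi|^2-|\nabla\ell|^2$. The identity $|f_t|=|f_s|$ gives $\ell_t^2+\varphi_t^2=\ell_s^2+\varphi_s^2+\E^{-2\ell}$. Together these yield
\begin{equation}\label{eq:sub}
\Ncal[\ell]=2\varphi_s^2\ge0 .
\end{equation}

For $c\in\R$ consider the maximum of $|y|\E^{-\sigma(s,t+c)}$ on the compact set $\{x\in M:s(x)\in I\}$. It is continuous in $c$. It is less than $1$ for $c\ll0$ by (ii), and greater than $1$ for $c\gg0$ by (iii), since $p\in f(M)$. Choose $c$ for which it equals $1$, and let it be attained at $x$. Then $f(x)\in A$, so $x\notin bM$, and $|s(x)|<s_0$ by (ii). Thus $\ell-\sigma(s,t+c)$ has an interior local maximum at $x$, with value $0$.

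If $ds(x)=0$, then $dt(x)=d\ell(x)=0$, which is impossible for an immersion. So \eqref{eq:sub} applies, and at $x$ we get $0\le\Ncal[\ell]\le\Ncal[\sigma]<0$. This is a contradiction.
\end{proof}

\begin{remark}\label{rem:null}
The null hull of a compact set in $\C^3$ is defined by the functions which are subharmonic on complex lines directed by $\mathfrak A^*$. The null hull of the tube $K+\I\R^3$ is the union of the null hulls of its compact subsets. It is contained in $\hK+\I\R^3$, and it is left open in \cite[Sec.\ 6]{DF} whether this inclusion can be strict. It is strict for the set $K$ above.

To see this, suppose that $p$ lies in the null hull $L$ of a compact subset of the tube. Put $y=\operatorname{Re}z_1+\I\operatorname{Re}z_2$ and $s+\I t=z_3$. The set $L$ is compact and lies over the convex hull $\Co(K)$. The preceding argument gives a number $c$ and a point $q\in L$ outside the tube at which $\phi=\log|y|-\sigma(s,t+c)$ has a local maximum $0$ on $L$. On a null line through $q$ along which $d\phi(q)=0$, formula \eqref{eq:sub} gives $\triangle\phi(q)=\Ncal[\ell]-\Ncal[\sigma]>0$. So $\phi+c'\phi^2$ is strongly null plurisubharmonic near $q$ for large $c'$. The proof of Lemma \ref{lem:locmax}, with null plurisubharmonic functions in place of minimal ones, now gives a contradiction.
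\end{remark}

\section{The minimal hull in higher dimensions}\label{sec:higher}

In this section we prove Theorem \ref{th:higher}. Let $m=n-1\ge3$. We deform the solid $\{|y|\le\cosh s,\ s\in I\}$ so that it remains in the minimal hull of its two ends, while these ends become too small to be joined by a stationary varifold.

Write $D_+=\max\{D,0\}$, and let $D$ be the solution of
\[
D''=2D\tanh^2s+2D_+,\qquad D(s_1)=0,\quad D'(s_1)=1 .
\]
Then $\Lcal D=2D+2D_+$, and $D$ has the sign of $s-s_1$. Fix $s_1<s_0$ so close to $s_0$ that $\int_IJD<0$. We also have $\int_IJD_+>0$. For a small $\epsilon>0$, let $h_2$ be a solution of $\Lcal h_2=\epsilon-2D_+$. Put $h_1=h_2+D$ and $h_3=\dots=h_m=h_2$. These functions are of class $\mathscr C^2$, and $\Lcal h_1=\epsilon+2D$. By \eqref{eq:green} we can fix $\epsilon>0$ and $\gamma>0$ such that
\begin{equation}\label{eq:ends}
h_i(s_0)+h_i(-s_0)\le-6\gamma,\qquad i=1,\dots,m .
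\end{equation}
For $\delta>0$ define
\[
L=\Big\{(y,s):s\in I,\ \sum_{i=1}^m\E^{-2\delta h_i(s)}y_i^2\le\cosh^2s\Big\},\qquad L_\pm=L\cap\{s=\pm s_0\}.
\]

\begin{lemma}\label{lem:inhull}
For small $\delta>0$, the set $L$ lies in the minimal hull of $L_+\cup L_-$.
\end{lemma}

\begin{proof}
It suffices to show that a smooth strongly minimal plurisubharmonic function $u$ cannot attain its maximum over $L$ at a point $x$ with $|s|<s_0$. Such a point cannot be interior to $L$, so $x=(r\theta,s)$ lies on the lateral boundary, with $r>0$ and $|\theta|=1$. Choose a unit vector $\nu\in\R^m$ orthogonal to $\theta$ such that
\[
\nu_1^2=1-\theta_1^2\ \text{ if }D(s)\ge0,\qquad\nu_1=0\ \text{ if }D(s)<0 .
\]
The second choice is possible because $m\ge3$. This is the only place where the dimension matters.

The lateral boundary of $L$ meets the $3$-space spanned by $\theta$, $\nu$ and the $s$-axis in a surface $Y$. With $\theta(\varphi)=\theta\cos\varphi+\nu\sin\varphi$, this surface is given by $y=\E^{\sigma(\varphi,s)}\theta(\varphi)$, where
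\[
\sigma=\log\cosh s+\delta h+O(\delta^2),\qquad h(\varphi,s)=\sum_ih_i(s)\theta_i(\varphi)^2=h_2(s)+D(s)\theta_1(\varphi)^2 .
\]
The error is measured in the $\mathscr C^2$ norm and is uniform in $\theta$ and $\nu$. The outward component of the mean curvature vector $\mathbf H$ of $Y$ is a positive multiple of
\[
\Hcal=(1+\sigma_\varphi^2)(\sigma_{ss}-\E^{-2\sigma})+(\E^{-2\sigma}+\sigma_s^2)\sigma_{\varphi\varphi}-2\sigma_s\sigma_\varphi\sigma_{s\varphi}.
\]
Since $\sech^2s+\tanh^2s=1$, we have $\Hcal=\delta(\Lcal h+h_{\varphi\varphi})+O(\delta^2)$. At the point $x$, where $\varphi=0$,
\begin{align*}
\Lcal h&=\epsilon+2D\theta_1^2-2D_+(1-\theta_1^2),\\
h_{\varphi\varphi}&=2D(\nu_1^2-\theta_1^2)=2D_+(1-\theta_1^2)-2D\theta_1^2 .
\end{align*}
So $\Hcal=\delta\epsilon+O(\delta^2)>0$ when $\delta$ is small, independently of $x$ and $u$. Thus $-\mathbf H$ points into $L$ at $x$, and $du(\mathbf H)\ge0$. At $x$ we obtain
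\[
0\ge\triangle_Yu=\tr_{T_xY}\Hess u+du(\mathbf H)>0,
\]
a contradiction.
\end{proof}

The minimal hull is tested only by gradient vector fields, whereas stationarity can be tested by all vector fields. The next lemma exploits this difference. We write $\Div_PX$ for the trace of the derivative of $X$ on a plane $P$.

\begin{lemma}\label{lem:field}
For small $\delta>0$ there is a smooth vector field on $\R^m\times I$ of the form
\[
X=\big(a_1(s)y_1,\dots,a_m(s)y_m,\ Z\big),\qquad Z=\sum_ib_i(s)y_i^2+c(s),
\]
such that $a_i(\pm s_0)=0$, $\pm Z<0$ on $L_\pm$, and $\Div_PX>0$ for every $2$-plane $P$ at every point with $|s|<s_0$.
\end{lemma}

\begin{proof}
Let $(P_{ij})$ be the matrix of the orthogonal projection onto $P$. Put $\tau=P_{nn}$ and $v_i=P_{in}$ for $i\le m$. Then $|v|^2=\tau-\tau^2$ and
\[
\Div_PX=\sum_ia_iP_{ii}+\sum_i(a_i'+2b_i)y_iv_i+\tau\Big(\sum_ib_i'y_i^2+c'\Big).
\]
Suppose that $a_*$ is a function with $0<a_*\le a_i$ for all $i$ and $|s|<s_0$. If $\tau=0$, then $\Div_PX\ge2a_*>0$. If $\tau>0$, then $\sum_{i\le m}P_{ii}=2-\tau=\tau+2|v|^2/\tau$, so
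\[
\Div_PX\ge\tau(a_*+c')+\sum_i\Big(\frac{2a_*}\tau v_i^2+(a_i'+2b_i)y_iv_i+\tau b_i'y_i^2\Big).
\]
Hence $\Div_PX>0$ provided that, for $|s|<s_0$,
\begin{equation}\label{eq:crit}
a_*+c'>0\qquad\text{and}\qquad(a_i'+2b_i)^2\le8a_*b_i' .
\end{equation}

Put $k=\tanh s$, $a=J\sech^2s$ and $b=-a'/2-2ak$. From $\Lcal J=0$ we get
\[
J''/2=-a,\qquad b'=2ak^2,\qquad b(\pm s_0)=\pm\tfrac12s_0\sech^2s_0 .
\]
Thus the choice $a_i=a_*=a$, $b_i=b$, $c=J'/2$ gives equality in both parts of \eqref{eq:crit}. We shall perturb it.

Let $p_i=s_0(h_i(-s_0)-h_i(s_0))/2$ and $\Lambda=2\max_i|p_i|+2\gamma s_0$. Choose a smooth odd function $q$ on $I$ with $q'>0$, $q(s_0)=\gamma s_0$ and $q'(s_0)\sech^2s_0>\Lambda$. Put $\beta_i=(p_i+q)\sech^2s$, so that $2|\beta_i|\le\Lambda$. Choose $\mu\in(0,\gamma)$ such that $q'\sech^2s\ge\mu$ on $I$ and $q'\sech^2s\ge\mu+\Lambda$ on a neighborhood of $\{\pm s_0\}$. Finally, choose smooth functions $\alpha_i$ on $I$, supported in this neighborhood, with
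\[
\alpha_i(\pm s_0)=0,\qquad\alpha_i'(\pm s_0)=-2\beta_i(\pm s_0),\qquad|\alpha_i'|\le\Lambda,\qquad|\alpha_i|\le\mu/4 .
\]
None of these choices depends on $\delta$. Put $\alpha=\max_i|\alpha_i|$ and $\phi_i=\alpha_i'+2\beta_i$. Then
\[
\beta_i'+k\phi_i=q'\sech^2s+k\alpha_i'\ge\mu .
\]
The Lipschitz functions $\alpha$ and $\phi_i$ vanish at $\pm s_0$, where $a$ has simple zeros, so both are $O(a)$. Define
\[
a_i=a+\delta\alpha_i,\qquad a_*=a-\delta\alpha,\qquad b_i=b+\delta\beta_i,\qquad c=J'/2+\delta\mu s .
\]
For small $\delta$ we have $0<a_*\le a_i$ in the interior of $I$, and $a_*+c'=\delta(\mu-\alpha)>0$. Since $a_i'+2b_i=-4ak+\delta\phi_i$,
\begin{align*}
8a_*b_i'-(a_i'+2b_i)^2&=8\delta a\,(\beta_i'+k\phi_i-2\alpha k^2)-\delta^2(8\alpha\beta_i'+\phi_i^2)\\
&\ge\delta a\,\big(4\mu-O(\delta)\big).
\end{align*}
This proves \eqref{eq:crit} for small $\delta$.

It remains to check the sign of $Z$. We have
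\[
\pm\frac2{s_0}Z(y,\pm s_0)=\sum_i\Big(1+2\delta\Big(\gamma\pm\frac{p_i}{s_0}\Big)\Big)y_i^2\sech^2s_0-1+2\delta\mu .
\]
By \eqref{eq:ends}, $\pm p_i/s_0\le-h_i(\pm s_0)-3\gamma$. For small $\delta$ the coefficient of $y_i^2\sech^2s_0$ is therefore at most
\[
1-2\delta h_i(\pm s_0)-4\delta\gamma\le(1-3\delta\gamma)\E^{-2\delta h_i(\pm s_0)} .
\]
On $L_\pm$ this gives $\pm2Z/s_0\le-3\delta\gamma+2\delta\mu<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:higher}]
Fix $\delta$ so that both lemmas hold. Let $K=(1+\eta)(L_+\cup L_-)$ with $\eta>0$, and let $U$ be a bounded open neighborhood of $K$ whose closure misses $\R^m\times I$. If $\eta$ and $U$ are small, the convex hull $\Co(\overline U)$ is close to $\Co(L_+\cup L_-)$, whose faces in $\{s=\pm s_0\}$ are $L_\pm$. By compactness we may therefore assume that
\begin{equation}\label{eq:sign}
\pm Z<0\quad\text{on }\Co(\overline U)\cap\{s=\pm s_0\}.
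\end{equation}
Minimal hulls commute with dilations. By Lemma \ref{lem:inhull}, $\hK$ contains a ball centered at the origin, which we take inside $\{|s|<s_0\}$.

Let $V$ be a compactly supported $2$-varifold which is stationary in $\R^n\setminus\overline U$. Thus $V$ is a finite measure on pairs $(x,P)$, and $\int\Div_PX'\,dV=0$ for all smooth vector fields $X'$ vanishing near $\overline U$. Testing with the fields $g(|x-x_0|)(x-x_0)$, where $g\ge0$ is nondecreasing, shows that $V$ is supported in every closed ball containing $\overline U$. Hence it is supported in $\Co(\overline U)$.

For small $t>0$ choose a smooth function $\chi(s)$ with values in $[0,1]$ and compact support in $(-s_0,s_0)$, such that $\chi=1$ for $|s|\le s_0-t$, $s\chi'(s)\le0$ and $|\chi'|\le2/t$. In the notation of the proof of Lemma \ref{lem:field},
\[
0=\int\Div_P(\chi X)\,dV=\int\Big(\chi\Div_PX+\chi'Z\tau+\chi'\sum_ia_iy_iv_i\Big)dV .
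\]
For small $t$ the middle term is nonnegative on the support of $V$, by \eqref{eq:sign}. The last term is bounded there independently of $t$, because $a_i(\pm s_0)=0$. It vanishes outside $\{s_0-t<|s|<s_0\}$, and the measure of this set tends to $0$ with $t$. Letting $t\to0$ we obtain
\[
\int_{\{|s|<s_0\}}\Div_PX\,dV\le0 .
\]
The integrand is positive, so $V$ has no mass in the slab $\{|s|<s_0\}$, and its support misses the ball. This applies in particular to the varifold of any compact minimal surface with boundary in $U$, including branched and nonorientable ones.
\end{proof}

\end{document}
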